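\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Qc}{\mathcal{Q}}

\title{Saturation of the ion sound wave and finite-gap asymptotic solution in an integrable model of laser-plasma interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The long-time behavior is determined for the integrable model of stimulated Brillouin scattering in which the ion sound wave obeys a forced nonlinear Schr\"odinger equation. The laser line may have any power and any smooth shape on a finite band. The ion sound wave has been predicted to approach a singular profile. It is proved here that it stays bounded. Its amplitude never exceeds half the bandwidth of the laser plus a term fixed by the initial datum, and the half bandwidth is optimal. For generic initial data, the solution is shown to approach a finite-gap wave along almost every ray $x=\xi t$, and all its phases are computed. The gaps are given by a double obstacle problem which involves only the line shape. The same problem gives the spatial distribution of the absorbed energy and the penetration of the laser into the plasma.
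\end{abstract}

\section{Introduction}

Stimulated Brillouin scattering (SBS) limits the amount of laser light that can enter a plasma. The incident and reflected electrostatic waves (EW) beat and drive an ion sound wave (ISW), which in turn reflects more light. The outcome of this feedback is known to depend on the nonlinearity of the ISW itself \cite{clp}.

An integrable model which keeps this nonlinearity was obtained by Claude, Latifi and Leon \cite{cll} and studied again by Latifi \cite{lat}. The envelope of the ISW obeys the defocusing nonlinear Schr\"odinger equation (NLS), with a source built from Zakharov--Shabat eigenfunctions. In \cite{lat}, a formal saddle point calculation in the manner of Manakov \cite{man} gives, for a monochromatic beam, an asymptotic solution proportional to $\rme^{\rmi\phi}/\sinh\rho$. It is concluded there that small disturbances evolve towards a singular profile, and that a broadened beam would create further singular points.

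Systems of this type can be solved by the spectral transform. Mel'nikov \cite{mel} integrated NLS with a source. Leon \cite{leon} treated general boundary values of the EW, found that the reflection coefficient evolves nonlinearly, and deduced total Brillouin reflection. Fokas and Latifi \cite{fl} later gave a Riemann--Hilbert formulation of a related forced NLS. For the Maxwell--Bloch amplifier, rigorous asymptotics are known for a sharp line \cite{lm,km}, and well-posedness for a broadened line \cite{bpz}. To our knowledge, the large-time shape of the ISW in the present model has not been established.

One of the scattering coefficients grows exponentially in time, so the problem resembles a small dispersion limit. Our variational problem is of the type introduced by Lax and Levermore \cite{ll,jlm}, and it supplies a $g$-function in the sense of Deift, Venakides and Zhou \cite{dvz}. The amplitude bound adapts the xi function argument of Gesztesy and Simon \cite{gs}. We also use the observation of Piorkowski \cite{pio} that an a priori estimate can replace local parametrices.

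In this paper it is proved that the ISW does not collapse, and its saturation level is found (Theorem \ref{th1} and the Corollary). The true asymptotic solution is then obtained, with its phases (Theorem \ref{th2}), together with the energy profile and the attenuation of the laser (Theorem \ref{th3}). No smallness or analyticity is assumed. The longer proofs are given in the Appendices.

\section{Derivation}

The reduction of the fluid equations is carried out in \cite{lat}, and only a change of normalization is needed here. We write $(x,t,k)$ for the variables $(X,T,\zeta)$ of that paper, divide the EW amplitudes by the incident amplitude $A(k)$, and set $w=\pi\omega_0|A|^2/12$, where $\omega_0$ is the plasma frequency. The ISW envelope $q(x,t)$, the pump wave $a_1(k,x,t)$ and the reflected wave $a_2(k,x,t)$ obey
\begin{equation}\label{sys}
\begin{cases}
\rmi q_t+\frac12q_{xx}-|q|^2q=\dfrac{\rmi}{\pi}\displaystyle\int w(k)\,a_1\bar a_2\,dk,\\[2mm]
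a_{1,x}+\rmi ka_1=qa_2,\qquad a_{2,x}-\rmi ka_2=\bar qa_1,
\end{cases}
\end{equation}
with
\begin{equation}\label{cond}
q(x,0)=q_0(x),\qquad \lim_{x\to+\infty}\rme^{\rmi kx}a_1=1,\qquad \lim_{x\to-\infty}a_2=0 .
\end{equation}
The scalar equation is printed in \cite{lat} with $-\rmi q_T$, but the matrix equation and the energy balance of that paper have the sign adopted here. The printed sign amounts to reversing time. Proposition \ref{pr1} and Theorem \ref{th1} hold for all real $t$ and so cover both signs.

Throughout, $q_0$ belongs to the Schwartz space $\Sc$, and
\begin{equation}\label{line}
w\in C^\infty(\R),\qquad w>0\ \text{ on } J=(-\kappa,\kappa),\qquad w=0\ \text{ outside } J .
\end{equation}
Thus $\kappa$ is half the bandwidth of the laser.

Integrals without limits are over $\R$. We use the operators
\[
\Cc f(k)=\frac1{2\pi\rmi}\int\frac{f(s)\,ds}{s-k}\quad(\Im k>0),\qquad
Hf(k)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(s)\,ds}{k-s},
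\]
\[
\Lambda f(k)=(Hf)'(k)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(k)-f(s)}{(k-s)^2}\,ds .
\]
Values on the real axis are taken from above unless stated otherwise, so that $2\Cc f=f+\rmi Hf$. The Hardy spaces of the upper half plane are denoted by $\Hc^p$. We recall that on $|k|<\ell$
\begin{equation}\label{semi}
\Lambda\sqrt{(\ell^2-k^2)_+}=1,\qquad \Lambda\Big[k\sqrt{(\ell^2-k^2)_+}\Big]=2k .
\end{equation}

\section{Method of resolution}

We first recall the standard scattering theory for $q\in\Sc$ \cite{ft,bc}. The linear system in \eqref{sys} has the Jost solutions
\[
\psi_-=\rme^{-\rmi kx}\binom{u_-}{v_-},\qquad \psi_+=\rme^{\rmi kx}\binom{v_+}{u_+},\qquad (u_\pm,v_\pm)\to(1,0)\ \text{ as } x\to\pm\infty .
\]
The functions $u_\pm$, $v_\pm$ and $a=u_-u_+-v_-v_+$ are holomorphic for $\Im k>0$ and smooth up to the real axis. For $\Im k\ge0$ one has $|v_\pm|<|u_\pm|$, hence $a\neq0$, and
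\begin{equation}\label{exp}
u_-=1-\frac{1}{2\rmi k}\int_{-\infty}^x|q|^2+O(k^{-2}),\quad v_-=-\frac{\bar q}{2\rmi k}+O(k^{-2}),\quad v_+=\frac{q}{2\rmi k}+O(k^{-2}),
\end{equation}
with $u_+=1+O(k^{-1})$. For real $k$, let $b=\int\bar qu_-\rme^{-2\rmi kx}dx$. Then $|u_\pm|^2-|v_\pm|^2=|a|^2-|b|^2=1$ and
\begin{equation}\label{scat}
\binom{\bar v_-}{\bar u_-}=\frac1a\binom{v_+}{u_+}+\frac{\bar b}{a}\rme^{-2\rmi kx}\binom{u_-}{v_-},\qquad
\binom{\bar u_+}{\bar v_+}=\frac1a\binom{u_-}{v_-}-\frac{b}{a}\rme^{2\rmi kx}\binom{v_+}{u_+}.
\end{equation}
The map $q\mapsto b$ is a diffeomorphism of $\Sc$, and it carries the unforced NLS into $b_t=2\rmi k^2b$. The conditions \eqref{cond} select $(a_1,a_2)^T=\psi_-/a$, and $R=b/a$ is the reflection coefficient of the laser.

The solution is constructed in four steps.

\medskip\noindent{\bf Step 1 :} Compute the coefficient $b_0(k)$ of the datum $q_0$.

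\medskip\noindent{\bf Step 2 :} Let it evolve by the linear law
\begin{equation}\label{bevol}
\bar b(k,t)=\bar b_0(k)\exp\big[t\,\Cc w(k)-2\rmi k^2t\big],\qquad\text{so that}\quad |b|^2=|b_0|^2\rme^{tw}.
\end{equation}

\noindent{\bf Step 3 :} Recover $a$ from its modulus:
\begin{equation}\label{aevol}
a=\exp\Cc[tw+L_t],\qquad L_t=\log\big(\rme^{-tw}+|b_0|^2\big).
\end{equation}

\noindent{\bf Step 4 :} Solve the following Riemann--Hilbert problem. Let $D=\exp\Cc f$, where $f$ is real, bounded, and equal to a Schwartz function for large $|k|$. The usual choice is $D=1$, and others will be needed later. Set
\begin{equation}\label{M}
m_1=\frac1D\binom{u_-}{v_-},\qquad m_2=\frac Da\binom{v_+}{u_+},\qquad
M=\begin{cases}(m_1,m_2),&\Im k>0,\\ (m_2^*,m_1^*),&\Im k<0,\end{cases}
\end{equation}
where $m^*(k)=\sigma_1\overline{m(\bar k)}$ and $\sigma_j$ are the Pauli matrices. Then $M=I+O(1/k)$. By \eqref{scat}, its boundary values $M_+$ and $M_-$ from above and below satisfy
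\begin{equation}\label{jump}
M_-=M_+V,\qquad V=\begin{pmatrix}|D/a|^2&\gamma\\-\bar\gamma&|D|^{-2}\end{pmatrix},\qquad \gamma=\frac{\bar bD}{a\bar D}\,\rme^{-2\rmi kx}.
\end{equation}
The ISW is $q=2\rmi\lim_{k\to\infty}kM_{12}$.

\begin{proposition}\label{pr1}
The problem \eqref{sys}--\eqref{cond} has exactly one solution $q\in C^1(\R;\Sc)$, and it is given by Steps 1 to 4.
\end{proposition}

This is known in substance \cite{mel,leon}. Since everything below depends on \eqref{bevol}, a proof is included in Appendix A. Note that the exponentially growing quantity is $b$. The reflectivity $|R|^2=|b|^2/(1+|b|^2)$ stays below one.

\section{Conservation laws and saturation}

Suppose that $f$ is holomorphic for $\Im k>0$, continuous up to the axis, and equal to $c/k+O(k^{-2})$ at infinity. Then $\mathrm{p.v.}\int f\,dk=-\rmi\pi c$. We apply this rule to three functions.

The choice $f=\log u_-$ gives the energy of the ISW to the left of $x$:
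\begin{equation}\label{mass}
\int_{-\infty}^x|q|^2dx'=\frac1\pi\int\log|u_-(k,x,t)|^2dk .
\end{equation}
In particular, the total energy is $\pi^{-1}\int\log(1+|b_0|^2\rme^{tw})\,dk$.

Next take $f=v_-v_+/a=u_-u_+/a-1$, which is $O(k^{-2})$. Expanding $|a+v_-v_+|^2=|u_-u_+|^2$ on the real axis gives
\begin{equation}\label{re}
2\,\Re\frac{v_-v_+}{a}=\frac{|v_-|^2+|v_+|^2-|b|^2}{|a|^2}.
\end{equation}
Hence, for all $x$ and $t$,
\begin{equation}\label{sum}
\int\frac{|v_-|^2+|v_+|^2}{|a|^2}\,dk=\int|R|^2dk\le2\kappa+\int|b_0|^2dk .
\end{equation}

The third application bounds the amplitude.

\begin{theorem}\label{th1}
For every $q_0\in\Sc$ and all real $x$ and $t$,
\begin{equation}\label{bound}
|q(x,t)|\le\frac1\pi\int\arctan\big(|b_0|\rme^{tw/2}\big)\,dk\le\kappa+\frac1\pi\int_{|k|>\kappa}|b_0|\,dk .
\end{equation}
\end{theorem}

\begin{proof}
For $|\epsilon|=1$ put $z_-=\epsilon v_-/u_-$, $z_+=\bar\epsilon v_+/u_+$ and
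\[
\Gamma=\frac{(u_-+\epsilon v_-)(u_++\bar\epsilon v_+)}{a},\qquad\text{so that}\qquad
\frac2\Gamma=\frac{1-z_-}{1+z_-}+\frac{1-z_+}{1+z_+}.
\]
Since $|z_\pm|<1$, we have $\Re\Gamma>0$ for $\Im k\ge0$. By \eqref{exp}, $\log\Gamma=\Im(\bar\epsilon q)/k+O(k^{-2})$. Therefore
\[
\Im(\bar\epsilon q)=-\frac1\pi\int\arg\Gamma\,dk .
\]
Let $p=u_-+\epsilon v_-$. On the real axis, the first relation in \eqref{scat} gives
\[
\Gamma=|p|^2-\bar\epsilon\,(\bar b/a)\,\rme^{-2\rmi kx}p^2 .
\]
Thus $|\arg\Gamma|\le\arcsin|R|=\arctan|b|$. The first inequality follows by choosing $\epsilon$ with $\Im(\bar\epsilon q)=|q|$. For the second, bound the arctangent by $\pi/2$ on $J$ and by its argument elsewhere.
\end{proof}

\section{The time asymptotic solution}

From now on $t\to+\infty$, and we assume that every pumped mode is seeded:
\begin{equation}\label{gen}
b_0(k)\ne0\qquad\text{for } |k|\le\kappa .
\end{equation}
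This holds on an open dense subset of $\Sc$, because a smooth plane curve can be moved off the origin by an arbitrarily small translation. Under \eqref{gen}, $L_t$ is uniformly bounded for $t\ge0$. It converges pointwise and in $L^2$ to
\[
L=\log|b_0|^2\ \text{ on } J,\qquad L=\log(1+|b_0|^2)\ \text{ outside } J .
\]

For each velocity $\xi$, let $h=h_\xi\in H^{1/2}(\R)$ be the unique solution of the double obstacle problem
\begin{equation}\label{obst}
\text{minimize}\quad\frac12\langle\Lambda h,h\rangle-\int(4k+2\xi)\,h\,dk\qquad\text{subject to}\quad0\le h\le w .
\end{equation}
Define
\begin{equation}\label{theta}
\theta=Hh-2k^2-2\xi k,\qquad G=\{k:\,0<h(k)<w(k)\},\qquad \xi^*=\frac12\max_{|k|\le\kappa}(\Lambda w-4k).
\end{equation}
The variational conditions are
\begin{equation}\label{EL}
\theta'\ge0\ \text{ on }\{h<w\},\qquad\theta'\le0\ \text{ on }\{h>0\}.
\end{equation}

\begin{proposition}\label{pr2}
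The function $h_\xi(k)$ is Lipschitz in $(k,\xi)$ and nondecreasing in $\xi$. It equals $0$ for $\xi\le-2\kappa$ and $w$ for $\xi\ge\xi^*$. For intermediate $\xi$, the set $G$ is not empty. Almost every $\xi$ is \emph{regular}, which means the following.
\begin{enumerate}
\item[(i)] $G$ consists of finitely many intervals $G_j=(\alpha_j,\beta_j)$, $1\le j\le n$, whose closures are disjoint and lie in $J$. They are called gaps.
\item[(ii)] $\theta$ is $C^1$, is smooth away from the ends of the gaps, and equals a constant $\theta_j$ on $G_j$. Outside $\bar G$, the function $\theta'$ has finitely many zeros, and none of them lies in $\bar J$.
\item[(iii)] At a small distance $d$ outside a gap, $cd^{1/2}\le|\theta'|\le Cd^{1/2}$ and $|\theta''|\le Cd^{-1/2}$, with $c>0$. At a small distance $d$ inside, $h$ differs from the adjacent obstacle by $O(d^{3/2})$.
\end{enumerate}
\end{proposition}

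The proof is in Appendix B. For regular $\xi$, the sets $G$ and $E_\pm=\{\pm\theta'>0\}$ cover $\R$ up to finitely many points. By \eqref{EL}, $h=0$ on $E_+$ and $h=w$ on $E_-$.

We next recall the finite-gap potentials attached to $G$. For every $\Omega\in\R^n$ there is a unique matrix $N(k)$, holomorphic outside $\bar G$, tending to $I$ at infinity, with at most inverse fourth root singularities at the ends of the gaps, and such that
\begin{equation}\label{model}
N_-=N_+V_0,\qquad V_0=\begin{pmatrix}0&\rme^{\rmi\Omega_j}\\-\rme^{-\rmi\Omega_j}&0\end{pmatrix}\quad\text{on } G_j .
\end{equation}
It is expressed by Riemann theta functions; see \cite{ks}, or \cite{dkmvz} for a form which differs by a scalar conjugation. It has determinant one and is continuous in $\Omega$, and the bound on its singularities is uniform in $\Omega$. The finite-gap potential is
\[
\Qc_G(\Omega)=2\rmi\lim_{k\to\infty}kN_{12}(k).
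\]
If $G$ is empty, then $N=I$ and $\Qc_G=0$.

Finally, let $Y(k)=\prod_j\sqrt{(k-\alpha_j)(k-\beta_j)}$, with $Y\sim k^n$ at infinity. It is imaginary on $G$ and real on $E_\pm$. Choose $\arg b_0$ continuous on $\bar J$. For $y\in\R$, define real phases $\phi_j(y)$ by the linear equations
\begin{equation}\label{phases}
\sum_{j=1}^n\int_{G_j}\big(\phi_j+\arg b_0+2ky\big)\frac{\rmi k^s}{Y}\,dk=\frac12\Big(\int_{E_+}-\int_{E_-}\Big)\frac{L\,k^s}{Y}\,dk,\qquad 0\le s<n .
\end{equation}
They are uniquely solvable, since a nonzero polynomial of degree less than $n$ cannot have a root in every gap.

\begin{theorem}\label{th2}
Assume \eqref{line} and \eqref{gen}. For every regular $\xi$, hence for almost every $\xi$,
\begin{equation}\label{asym}
q(\xi t+y,t)=\Qc_G\big(t\theta_1+\phi_1(y),\dots,t\theta_n+\phi_n(y)\big)+o(1),\qquad t\to+\infty,
\end{equation}
uniformly for $y$ in bounded sets.
\end{theorem}

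\begin{theorem}\label{th3}
Under the same assumptions, for regular $\xi$ and $1\le p<\infty$,
\begin{gather}
\int_{-\infty}^{\xi t}|q(x,t)|^2dx=\frac t\pi\int h_\xi\,dk+O(1),\label{energy}\\
\big\|\log|a_1(\cdot,\xi t,t)|^2+t\,(w-h_\xi)\big\|_{L^p(J)}=O(1).\label{pen}
\end{gather}
With $o(t)$ in place of $O(1)$, \eqref{energy} holds uniformly for all $\xi\in\R$.
\end{theorem}

Both theorems are proved in Appendix C.

The solution is elementary on a regular ray with one gap $G=(m-\ell,m+\ell)$. In that case $N_{12}=\frac{\rmi}{2}\rme^{\rmi\Omega}(\nu-\nu^{-1})$ with $\nu^4=(k-m-\ell)/(k-m+\ell)$. Hence $\Qc_G=\ell\rme^{\rmi\Omega}$, and
\begin{equation}\label{plane}
q(\xi t+y,t)=\ell\,\rme^{\rmi(t\theta_1-2my+\phi_0)}+o(1),
\end{equation}
where
\[
\phi_0=\frac1{2\pi}\Big(\int_{E_+}-\int_{E_-}\Big)\frac LY\,dk-\frac1\pi\int_G\frac{\arg b_0}{|Y|}\,dk .
\]
To find equations for $m$ and $\ell$, consider $(-2\rmi\Cc h'-4k-2\xi)/Y$. This function is bounded and holomorphic in the upper half plane. Its imaginary part is $-w'/Y$ on $E_-$ and vanishes on the rest of the axis. Expanding its Cauchy representation at infinity gives
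\[
4m+2\xi=-\frac1\pi\int_{E_-}\frac{w'}{Y}\,dk,\qquad 2\ell^2=-\frac1\pi\int_{E_-}\frac{(k-m)\,w'}{Y}\,dk .
\]

Problem \eqref{obst} can be solved completely for the semicircular line $w_0=P\sqrt{(\kappa^2-k^2)_+}$ with $P>4\kappa$. Put
\[
\ell(\xi)=\min\Big\{\frac{\xi+2\kappa}3,\ \kappa,\ \frac{P/2+2\kappa-\xi}3\Big\}_+ .
\]
Then
\[
h_\xi=\begin{cases}2\,(k-\kappa+2\ell)_+^{3/2}(\kappa-k)_+^{1/2},&-2\kappa\le\xi\le\kappa,\\[1mm]
2\,(k+\xi)\sqrt{(\kappa^2-k^2)_+},&\kappa\le\xi\le P/2-\kappa,\end{cases}
\]
and the other velocities follow from the symmetry $h_{P/2-\xi}(k)=w_0(k)-h_\xi(-k)$. Indeed, these functions lie between $0$ and $w_0$, and $\theta'=0$ on the gap by \eqref{semi}. In the first case, $\theta'$ decreases to zero on the left of the gap, so it is positive there. Thus \eqref{EL} holds, which suffices by convexity. Integration gives
\[
\frac{d}{d\xi}\,\frac1\pi\int h_\xi\,dk=\ell(\xi)^2 .
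\]
The profile $\ell$ consists of two linear ramps joined by a plateau of height $\kappa$.

\begin{corollary}
For every $\varepsilon>0$ there is a line $w$ satisfying \eqref{line} such that
\[
\liminf_{t\to+\infty}\ \sup_x|q(x,t)|\ge\kappa-\varepsilon
\]
for all data satisfying \eqref{gen}, however small. Hence the term $\kappa$ in \eqref{bound} cannot be lowered.
\end{corollary}

\begin{proof}
Take a smooth line $w$ uniformly close to $w_0$. By \eqref{stab} below, the two minimizers differ by at most $\|w-w_0\|_\infty$. By Theorem \ref{th3}, the mean of $|q|^2$ over $\kappa t<x<(P/2-\kappa)t$ then has a limit as close to $\kappa^2$ as desired.
\end{proof}

\section{Conclusions and discussion}

The results call for several remarks.

\begin{enumerate}
\item The last bound in \eqref{bound} does not depend on time or on the power of the laser. It remains uniform as $\kappa\to0$, so it passes to any pointwise monochromatic limit of these solutions. This excludes the singular profile of \cite{lat}. The calculation leading to that profile starts from $R=r_0k^{-n}$ and lets $R$ grow exponentially, whereas $|R|<1$ on the real axis for every integrable $q$.

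\item The secular transfer of energy described in \cite{lat} does take place, at the asymptotic rate $\pi^{-1}\int w\,dk$. The ISW stores this energy by spreading over the region $-2\kappa t<x<\xi^*t$. Integrating $2\xi^*\ge\Lambda w-4k$ against $\sqrt{\kappa^2-k^2}$ on $J$ gives $\xi^*\ge(\pi\kappa^2)^{-1}\int w\,dk$. At fixed power, the front that moves towards the laser therefore becomes arbitrarily fast as the line narrows.

\item The low penetration of the laser is a Bragg reflection. By \eqref{pen}, the exponential attenuation of the component $k$ builds up exactly in the layer where $0<h_\xi(k)<w(k)$. This is the layer where $k$ lies in a gap of the local ISW.

\item The gaps and the frequencies $\theta_j$ depend only on the line shape and on $\xi$. The initial disturbance survives in \eqref{asym} only through the phases.

\item We have not obtained a rate in \eqref{asym}, nor the wave form on the exceptional rays. Lines of unbounded support and plasmas of finite length also remain to be treated.
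\end{enumerate}

\appendix
\section*{Appendix A : Proof of the method of resolution}
\setcounter{section}{1}\setcounter{equation}{0}

Fix $q\in\Sc$ and let $\dot q=\pi^{-1}\int wa_1\bar a_2\,dk$ be the source term. As $x\to-\infty$, the product $a_1\bar a_2$ decays rapidly. As $x\to+\infty$, it differs from $\bar R\rme^{-2\rmi kx}$ by a rapidly decaying term. The same holds after differentiation in $x$ and $k$. Since $w\bar R\in C_c^\infty$, it follows that $\dot q\in\Sc$. A dot will denote differentiation with respect to the potential in the direction $\dot q$.

Write the linear system as $\psi_x=U\psi$, and set
\[
U=\begin{pmatrix}-\rmi k&q\\\bar q&\rmi k\end{pmatrix},\qquad
\Pi=\begin{pmatrix}|a_1|^2&-a_1\bar a_2\\\bar a_1a_2&-|a_2|^2\end{pmatrix},\qquad B=\Cc[w\Pi].
\]
For real $k$ one has $\Pi_x=[U,\Pi]$, and therefore
\[
B_x-[U,B]=-\frac1{2\pi}\int w\,[\sigma_3,\Pi]\,dk=\dot U .
\]
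Hence $\dot\psi-B\psi$ solves the linear system for $\psi=\psi_+$ and for $\psi=\psi_-^*$.

As $x\to-\infty$, the second column of $B$ tends to zero. As $x\to+\infty$, it tends to $(0,-\Cc[w|R|^2])^T$, because $\Cc$ projects on positive frequencies and so $\Cc[w\bar R\rme^{-2\rmi kx}]\to0$. Comparing limits gives
\[
\dot\psi_-^*=B\psi_-^*,\qquad\dot\psi_+=B\psi_++\Cc[w|R|^2]\,\psi_+ .
\]
By \eqref{scat}, $\bar b=\det(\psi_-^*,\psi_+)$. Moreover $\operatorname{tr}B=\Cc[w(1-|R|^2)]$. It follows that $\dot{\bar b}=(\Cc w)\,\bar b$.

The diffeomorphism $q\mapsto b$ thus carries \eqref{sys} into $\bar b_t=(\Cc w-2\rmi k^2)\bar b$. This equation has the unique solution \eqref{bevol} in $C^1(\R;\Sc)$, which proves Proposition \ref{pr1}.

\section*{Appendix B : Proof of Proposition \ref{pr2}}
\setcounter{section}{2}\setcounter{equation}{0}

We use comparison and sliding arguments of the kind usual for free boundaries \cite{fri}. A related generic regularity result for analytic external fields is in \cite{kmcl}.

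\medskip\noindent{\bf Comparison.} Consider \eqref{obst} with any bounded, compactly supported obstacle $w\ge0$, and with a continuous forcing $F$ in place of $4k+2\xi$. By strict convexity and coercivity there is a unique minimizer $h$. It is characterized by $\langle\Lambda h-F,\tilde h-h\rangle\ge0$ for all admissible $\tilde h$.

\begin{lemma}\label{comp}
Let $h_1,h_2$ be the minimizers for $(w_1,F_1)$ and $(w_2,F_2)$. Let $\varphi\ge0$ be a constant plus an $H^{1/2}$ function. If $h_1-\varphi\le w_2$, and $\Lambda\varphi\ge F_1-F_2$ near the support of $w_1$, then $h_1\le h_2+\varphi$.
\end{lemma}

\begin{proof}
Let $f=h_1-h_2-\varphi$. The functions $h_1-f_+$ and $h_2+f_+$ are admissible for the two problems. Hence $\langle\Lambda f,f_+\rangle\le\langle F_1-F_2-\Lambda\varphi,f_+\rangle\le0$. On the other hand, the formula
\[
\langle\Lambda f,g\rangle=\frac1{2\pi}\iint\frac{(f(k)-f(s))(g(k)-g(s))}{(k-s)^2}\,dk\,ds
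\]
shows that $\langle\Lambda f,f_+\rangle\ge\langle\Lambda f_+,f_+\rangle$. So $f_+=0$.
\end{proof}

The choice $\varphi=0$ shows that $h_\xi$ is nondecreasing in $\xi$. If both obstacles are supported in $(-\kappa',\kappa')$, take $\varphi=\|w_1-w_2\|_\infty+\|F_1-F_2\|_\infty\sqrt{(\kappa'^2-k^2)_+}$. Then \eqref{semi} gives
\begin{equation}\label{stab}
\|h_1-h_2\|_\infty\le\|w_1-w_2\|_\infty+\kappa'\|F_1-F_2\|_\infty .
\end{equation}
Applied to translates, this shows that $h_\xi(k)$ is Lipschitz in both variables. The sets in \eqref{EL} are therefore open, and \eqref{EL} holds in the sense of distributions.

The variational inequality shows that $h_\xi\equiv0$ exactly when $\xi\le-2\kappa$, and that $h_\xi\equiv w$ exactly when $\xi\ge\xi^*$. Otherwise $G$ is not empty, because $J$ is connected.

The function $w-h$ is the minimizer for the obstacle $w$ and the forcing $\Lambda w-4k-2\xi$. This substitution exchanges the two obstacles and reverses the signs of $\xi$ and $\theta'$. It therefore suffices to study the lower obstacle, provided we allow $F=F_0+2\xi$ with any smooth Lipschitz function $F_0$ and put $\theta'=\Lambda h-F$.

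\medskip\noindent{\bf The free boundaries.} For $k\in J$ define
\[
\xi_-(k)=\max\{\xi:h_\xi(k)=0\},\qquad\xi_+(k)=\min\{\xi:h_\xi(k)=w(k)\}.
\]
Then $\xi_-<\xi_+$ and $G=\{k:\xi_-(k)<\xi<\xi_+(k)\}$. We claim that $\xi_\pm$ are locally Lipschitz.

Fix $k_0\in J$. By continuity and monotonicity there is $r>0$ such that $h_\xi(k)\le w(k')$ whenever $|k-k_0|\le3r$, $|k'-k_0|\le3r$ and $\xi\le\xi_-(k_0)+r$. Choose a smooth $\varphi_0\ge0$ which vanishes for $|k-k_0|\le r$ and equals $1$ for $|k-k_0|\ge2r$. For such $\xi$ and for $|\epsilon|\le r$, set
\[
h_1=h_\xi(\cdot+\epsilon),\qquad h_2=h_{\xi+C|\epsilon|},\qquad\varphi=|\epsilon|\,\|w'\|_\infty\,\varphi_0 .
\]
Then $h_1-\varphi\le w$. If $C$ is large, independently of $\epsilon$ and $\xi$, then also $\Lambda\varphi\ge F_1-F_2$. Lemma \ref{comp} gives
\[
h_\xi(k+\epsilon)\le h_{\xi+C|\epsilon|}(k),\qquad|k-k_0|\le r .
\]
For $k$ near $k_0$, continuity of $h$ gives $\xi_-(k)\le\xi_-(k_0)+r$. So we may take $\xi=\xi_-(k)-C|\epsilon|$. This yields $\xi_-(k+\epsilon)\ge\xi_-(k)-C|\epsilon|$ and proves the claim.

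If $\xi<\xi'<\xi_-(k)$, then $h_{\xi'}-h_\xi$ is nonnegative and vanishes near $k$. Hence $\Lambda h_\xi(k)\ge\Lambda h_{\xi'}(k)\ge F_0(k)+2\xi'$. Letting $\xi'\to\xi_-(k)$, we obtain
\begin{equation}\label{strict}
\theta'(k)\ge2\,(\xi_-(k)-\xi)\qquad\text{when }\xi<\xi_-(k).
\end{equation}

\noindent{\bf The ends of the gaps.} For a locally Lipschitz function, the points where the derivative vanishes or does not exist have an image of measure zero. So, for almost every $\xi$, the derivative $\xi_\pm'$ exists and is nonzero at each solution of $\xi_\pm(k)=\xi$. Fix such a $\xi$. These solutions do not accumulate inside $J$. Each of them separates a gap from a contact interval, on which $h$ equals an obstacle. Away from them, $h$ and $\theta$ are smooth in $J$.

Let $\xi_-(k_0)=\xi$ and $d=|k-k_0|$. Let $T$ be the cubic Taylor polynomial of $F$ at $k_0$, and put
\[
\Psi=\frac{-2\rmi\,\Cc h'-T}{\sqrt{\pm(k-k_0)}},
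\]
where the root is positive on the contact side. The numerator has the boundary value $\Lambda h-T-\rmi h'$. Since $h'$ is bounded, $\Psi/(k+\rmi)^4\in\Hc^p$ for $1<p<2$. Now $\Im\Psi=0$ on the contact side and $\Im\Psi=\pm(F-T)d^{-1/2}$ on the gap side. Thus $\Im\Psi$ is $C^2$ near $k_0$, and consequently $\Psi$ is $C^1$ there. It follows that
\[
\theta'=d^{1/2}\Psi+T-F\ \text{ on the contact side},\qquad h'=\pm d^{1/2}\,\Re\Psi\ \text{ on the gap side}.
\]
If $\Psi(k_0)$ were zero, then $\theta'=O(d^{3/2})$. This contradicts \eqref{strict}, since $\xi_-'(k_0)\neq0$. Hence (iii) holds. In particular, $h$ is locally $C^{1,1/2}$ in $J$, and \eqref{EL} holds pointwise.

\medskip\noindent{\bf The edges of the band.} Let $k_*=\pm\kappa$ and
\[
Z(\xi)=-\frac1\pi\int\frac{h_\xi(s)\,ds}{(s-k_*)^2}-F_0(k_*)-2\xi .
\]
The integral converges because $w$ vanishes to infinite order at $k_*$. The function $Z$ is strictly decreasing. After excluding at most one value of $\xi$ for each edge, we may assume $Z\ne0$.

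Suppose that $Z>0$, and that $h(k_1)>0$ at points $k_1$ with $\epsilon=|k_1-k_*|\to0$. Let $k_2$ maximize $h(k)-(k-k_1)^2$ on $|k-k_1|\le\epsilon$. Then $(k_2-k_1)^2<h(k_2)\le C\epsilon^4$. Hence $k_2\in J$, $\theta'(k_2)\le0$, and $|k_2-k_1|\le\epsilon/2$ for small $\epsilon$. The maximum property gives
\[
\Lambda h(k_2)\ge-\frac\epsilon\pi-\frac1\pi\int_{|s-k_2|>\epsilon/2}\frac{h(s)\,ds}{(s-k_2)^2}.
\]
In this integral $|s-k_*|\le4|s-k_2|$. Dominated convergence then gives $\liminf\theta'(k_2)\ge Z>0$, a contradiction. Thus $h=0$ near $k_*$. If $Z<0$, the same argument applied to $w-h$ shows that $h=w$ near $k_*$.

In both cases no gap comes near $k_*$, which proves (i). Moreover $\theta$ is smooth near $k_*$, with $\theta'(k_*)=Z\neq0$. With \eqref{strict} and its counterpart for the upper obstacle, this shows that $\theta'\ne0$ on $\bar J\setminus\bar G$. Outside $\bar J$, the function $\theta'$ is real analytic and does not vanish near $\pm\kappa$ or near infinity. So it has finitely many zeros there, and (ii) follows.

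\section*{Appendix C : Proof of the time asymptotic solution}
\setcounter{section}{3}\setcounter{equation}{0}

Fix a regular $\xi$. A translation by $y$ replaces $b_0$ by $b_0\rme^{2\rmi ky}$, and all the estimates below are uniform for bounded $y$. We may therefore take $y=0$ and $x=\xi t$.

\medskip\noindent{\bf An oscillatory integral.} The following lemma is a simple form of the nonanalytic contour deformation of \cite{mm}; see also \cite{do}.

\begin{lemma}\label{osc}
Let $g\in C^1_c(\R)$, let $\lambda$ be positive and $C^1$ near the support of $g$, and let $F\in\Hc^1$. Then, with an absolute constant $C_0$,
\[
\Big|\int gF\,dk\Big|\le C_0\|F\|_{L^1}\,\sup_{\operatorname{supp}g}\Big(\frac{|g'-\rmi\lambda g|}{\lambda}+\frac{|g\lambda'|}{\lambda^2}\Big).
\]
\end{lemma}

\begin{proof}
Let $I(s)=\int g(k)\rme^{-s\lambda(k)}F(k+\rmi s)\,dk$. Since $\partial_sF=\rmi\partial_kF$, an integration by parts gives
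\[
I'(s)=-\rmi\int(g'-\rmi\lambda g-s\lambda'g)\,\rme^{-s\lambda}F(k+\rmi s)\,dk .
\]
Integrate over $s>0$ and use the maximal inequality $\int\sup_{s>0}|F(k+\rmi s)|\,dk\le C_0\|F\|_{L^1}$ \cite{gar}.
\end{proof}

\noindent{\bf The a priori estimate.} The main step is to show that the Jost solutions grow no faster than the obstacle problem predicts.

\begin{lemma}\label{apr}
As $t\to+\infty$,
\[
\int\big(|v_-|^2\rme^{-th}+|v_+|^2\rme^{-t(w-h)}\big)\,dk=O(1).
\]
\end{lemma}

\begin{proof}
We treat $v_-$ first. Where $h=w$, the bound comes from \eqref{sum}. On $W=\{h<w\}$ the phase $t\theta$ is nondecreasing. We shall make it increase rapidly by a bounded change of weight, and then apply Lemma \ref{osc}.

Let $d(k)$ be the smaller of $1$ and the distance from $k$ to the ends of the gaps, with $d=1$ if $G$ is empty. Let $K\geq1$ and $\mu\geq1$ be constants, to be chosen in this order, and define $\delta$ by
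\[
t\delta^{3/2}=K\mu .
\]
We take $t$ so large that $\delta$ is small compared with the gaps, their mutual distances and their distances from $\pm\kappa$. Constants $c$ and $C$ do not depend on $\mu$ or $t$.

Choose a smooth $\eta$ with $0\le\eta\le1$, equal to $1$ within distance $\delta$ of $G$ and to $0$ beyond distance $2\delta$, with $\eta^{(j)}=O(\delta^{-j})$. Its derivative is a finite sum of bumps of width $\delta$ and integral $\pm1$. Hence
\[
|\Lambda\eta|\le\frac C{d+\delta},\qquad|(\Lambda\eta)'|\le\frac C{(d+\delta)^2}.
\]
Within distance $\delta$ of $G$ we also have
\[
\Lambda\eta(k)=\frac1\pi\int\frac{1-\eta(s)}{(k-s)^2}\,ds\ge\frac c{d+\delta}.
\]
At the other points of $W$, Proposition \ref{pr2} gives $t\theta'\ge ctd^{1/2}\ge cK\mu/d$. None of these constants depends on $K$.

Choose a smooth $\tau$ with $0\le\tau\le1$, equal to $0$ for $d\le\delta/(2\mu)$ and to $1$ for $d\ge\delta/\mu$, with $|\tau'|\le C/d$. The preceding bounds allow us to fix $K$ so that
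\begin{equation}\label{lam}
\lambda:=t\tau\theta'+\mu\Lambda\eta\ \ge\ \frac12t\tau\theta'+\frac{c\mu}{d+\delta}\qquad\text{on } W .
\end{equation}
We claim that on $W$
\begin{equation}\label{lam2}
t(1-\tau)\theta'\le C\mu^{-1/2}\lambda,\qquad|\lambda'|\le C\mu^{-1/2}\lambda^2 .
\end{equation}
The first quantity is supported in $d\le\delta/\mu$, where it is at most $Ct(\delta/\mu)^{1/2}\le C\mu^{1/2}/\delta$. For the second, note that $\mu|(\Lambda\eta)'|\le C\lambda^2/\mu$. The term $t(\tau\theta')'$ vanishes on $G$ and for $d\le\delta/(2\mu)$, and elsewhere it is $O(td^{-1/2})$. This is $O(\mu^{3/2}\delta^{-2})$ when $d\le\delta$. When $d\ge\delta$ it is $O(t\theta'/d)$, hence $O(\lambda^2/\mu)$. With \eqref{lam}, this proves \eqref{lam2}.

Next choose $\chi\in C^1_c(W)$ with $0\le\chi\le1$ and $|\chi'|\le C/\delta$, equal to $1$ at the points of $W$ whose distance from $\partial W$ is at least $\delta$. A point of $\partial W$ is either an end of a gap, or one of the points $\pm\kappa$, near which $\lambda\ge ct$. In both cases
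\begin{equation}\label{chi}
1+|\chi'|\le C\lambda/\mu\qquad\text{on } W .
\end{equation}
Wherever $\chi\ne1$, property (iii) and the flatness of $w$ at $\pm\kappa$ give $t(w-h)\le Ct\delta^{3/2}\le C\mu$. Since $|a|^2\le C\rme^{tw}$, the sum rule \eqref{sum} yields
\begin{equation}\label{out}
\int(1-\chi)\,|v_-|^2\rme^{-th}dk\le C_\mu,
\end{equation}
where $C_\mu$ depends on $\mu$ but not on $t$.

Now let $D=\exp\Cc[th+\mu\eta]$, so that $|D|^2=\rme^{th+\mu\eta}\ge1$, and let $X=\int\chi|u_-/D|^2dk$. The first relation in \eqref{scat} gives
\[
|u_-|^2=\frac{u_-u_+}a+\frac{\bar b}a\,\rme^{-2\rmi kx}u_-v_- .
\]
Multiply by $\chi|D|^{-2}$, integrate, and take the real part. The first term on the right contributes at most $C$, by \eqref{re} and \eqref{sum}. By \eqref{bevol} and \eqref{aevol}, the second contributes $\Re\int gF\,dk$, with
\[
g=\chi\,\bar b_0\,(k+\rmi)^2\rme^{\rmi(t\theta+\mu H\eta)},\qquad F=\frac{u_-v_-\,\rme^{-\Cc L_t}}{D^2(k+\rmi)^2}\in\Hc^1 .
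\]
Since $L_t$ is uniformly bounded and $|u_-v_-|\le|u_-|^2=1+|v_-|^2$, the bound \eqref{out} gives $\|F\|_{L^1}\le CX+C_\mu$. Lemma \ref{osc}, with \eqref{lam2} and \eqref{chi}, now gives
\[
X\le C\mu^{-1/2}X+C_\mu .
\]
The integral $X$ is finite for each $t$. Fixing $\mu$ large, we obtain $X=O(1)$. Together with \eqref{out}, this proves the bound on $v_-$.

For $v_+$, use $|u_+|^2=u_-u_+/a-(b/a)\rme^{2\rmi kx}u_+v_+$, the set $W=\{h>0\}$, and $D=\exp\Cc[t(w-h)+\mu\eta]$. Then
\[
\frac ba\,\rme^{2\rmi kx}\frac D{\bar D}=b_0\,\rme^{-\Cc L_t}\,\rme^{\rmi(-t\theta+\mu H\eta)} .
\]
The same argument applies, with $(h,\theta)$ replaced by $(w-h,-\theta)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th3}.} Since $h\ge0$,
\[
\log|u_-|^2-th\le\log\big(1+|v_-|^2\rme^{-th}\big).
\]
Outside $J$ the left side is nonnegative. On $J$, the inequality $|a|\le2|u_-u_+|$ gives
\[
\log|u_-|^2-th\ge L_t-\log4-\log\big(1+|v_+|^2\rme^{-t(w-h)}\big).
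\]
As $\log(1+z)\le p\,z^{1/p}$ for $z\geq0$, Lemma \ref{apr} shows that $\log|u_-|^2-th$ is bounded in $L^p(\R)$. Then \eqref{energy} follows from \eqref{mass}, and \eqref{pen} follows from $|a_1|=|u_-/a|$ and \eqref{aevol}.

After division by $t$, the left side of \eqref{energy} is nondecreasing in $\xi$. It converges on a dense set of $\xi$, and at $\xi=\pm\infty$, to a continuous limit. The convergence is therefore uniform. \qed

\medskip\noindent{\bf Proof of Theorem \ref{th2}.} We first choose $D$ so that the jump has a constant limiting phase on each gap. Let $f=\mp L/2$ on $E_\pm$ and $f=\rmi(\phi_j+\arg b_0)$ on $G_j$. Then $f/Y$ is real. Put
\[
\Sigma=2Y\,\Cc[f/Y].
\]
The equations \eqref{phases} say that the first $n$ moments of $f/Y$ vanish, so $\Sigma=O(1/k)$. The function $f$ is smooth on each side of an end of a gap. Hence $\Cc[f/Y]=O(d^{-1/2})$ there \cite{mus}, and $\Sigma$ is bounded near these points. At the finitely many other jumps of $f$, the function $\Sigma$ has at most logarithmic singularities, with bounded real part. So $\Sigma\in\Hc^2$, and $\Im\Sigma=H\Re\Sigma$.

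Since $\Re(\Sigma/Y)=f/Y$, the bounded function $\omega=\Re\Sigma+L/2$ satisfies
\begin{equation}\label{om}
\omega=0\ \text{ on } E_+,\qquad\omega=L\ \text{ on } E_-,\qquad H(\omega-L/2)=\phi_j+\arg b_0\ \text{ on } G_j .
\end{equation}
Let $\omega_t$ equal $L_t$ on $E_-$ and $\omega$ elsewhere, and use $D=\exp\Cc[th+\omega_t]$ in \eqref{M}. Then $|D|=1$ on $E_+$ and $|D|=|a|$ on $E_-$. By Lemma \ref{apr},
\begin{equation}\label{H2}
M/(k+\rmi)\ \text{ is bounded in }\Hc^2\text{ as } t\to+\infty .
\end{equation}
In \eqref{jump} we now have
\[
\gamma=\rho_t\,\rme^{\rmi t\theta},\qquad\rho_t=\bar b_0\,\rme^{-L_t/2}\,\rme^{\rmi H(\omega_t-L_t/2)} .
\]
Here $|\rho_t|\le C|b_0|$. Since $L_t\to L$ in $L^2$, the function $\rho_t$ converges in measure. By \eqref{om}, its limit on $G_j$ is $\rme^{\rmi\phi_j}$.

Let $N$ solve \eqref{model} with $\Omega_j=t\theta_j+\phi_j$. For fixed $t$, the entry $(MN^{-1})_{12}$ belongs to the Hardy class of exponent $2$ in both half planes. At infinity it equals $(q-\Qc_G(\Omega))/(2\rmi k)+O(k^{-2})$. Cauchy's theorem gives
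\begin{equation}\label{diff}
q-\Qc_G(\Omega)=-\frac1\pi\int\big(M_+N_+^{-1}-M_-N_-^{-1}\big)_{12}\,dk .
\end{equation}

On $G$, the matrix under the integral is $M_+(V_0-V)N_-^{-1}$. The diagonal entries of $V$ are $O(\rme^{-t(w-h)})$ and $O(\rme^{-th})$. Thus $V-V_0$ is bounded and tends to zero in measure on $G$. Since $|N_-^{-1}|\le Cd^{-1/4}$, the product $(V_0-V)N_-^{-1}$ tends to zero in $L^2(G)$. By \eqref{H2}, the contribution of $G$ to \eqref{diff} tends to zero.

On $E_\pm$ the matrix $N$ has no jump, and \eqref{jump} gives
\[
M_+-M_-=(\bar\gamma m_1^*,\,-\gamma m_1)\ \text{ on } E_+,\qquad M_+-M_-=(\bar\gamma m_2,\,-\gamma m_2^*)\ \text{ on } E_- .
\]
The rest of \eqref{diff} is therefore a finite sum of integrals of the form
\begin{equation}\label{rest}
\int_{E_\pm}g_t\,\rme^{\pm\rmi t\theta}F_t\,dk
\end{equation}
and of complex conjugates of such integrals. Here $F_t$ is an entry of $M/(k+\rmi)$. Up to a constant, $g_t$ is the product of $k+\rmi$, of $\rho_t$ or $\bar\rho_t$, and of an entry of $N$ or $\bar N$.

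Every sequence $t\to+\infty$ has a subsequence along which $\Omega$ converges modulo $2\pi$. If $y$ varies in a bounded set, we require that it converge too. Along this subsequence $g_t$ converges in $L^2(E_\pm)$, by dominated convergence. In view of \eqref{H2}, we may replace $g_t$ in \eqref{rest} by a fixed $g\in C^1_c(E_\pm)$, with an arbitrarily small error for large $t$.

Apply Lemma \ref{osc} to $(k+\rmi)g\,\rme^{\pm\rmi t\theta}$ and $F_t/(k+\rmi)$, with $\lambda=\pm t\theta'$. It shows that the resulting integral is $O(1/t)$. Hence \eqref{rest} tends to zero, and so does \eqref{diff}. This proves \eqref{asym}. \qed

\end{document}
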